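\documentclass[twocolumn,amsmath,amssymb,pra,floatfix]{revtex4-1}
\newcommand{\q}{\mathbf{q}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\wc}{\omega_{\rm c}}
\newcommand{\wg}{\omega_{\rm g}}
\newcommand{\Jth}{J_{\rm th}}

\begin{document}
\title{Exact wavelength locking of broad-area vertical-cavity surface-emitting lasers by a volume Bragg grating at finite magnification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study theoretically the wavelength locking of a broad-area vertical-cavity surface-emitting laser (VCSEL) by a volume Bragg grating (VBG) in a self-imaging cavity. In the cavities used so far, the angular dispersion of the grating leaves a shift which is proportional to the thermal detuning and vanishes only at infinite magnification. We show that two cylindrical lenses and an elliptical ring mask remove this shift at any finite magnification, with unchanged cavity length and peak feedback. In a transversely homogeneous rate-equation model, the threshold and its frequency are exactly constant over a detuning range which is optimal for the given ratio of the two magnifications. The locked waves exist at every pump level above threshold, and conditions for their stability are derived. We also bound the effects of misalignment and of a finite aperture.
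\end{abstract}

\maketitle

\section{Introduction}

Feedback from a volume Bragg grating (VBG) is a standard means of holding the wavelength of an edge-emitting laser against changes of temperature and current \cite{volodin04,lucas08}. Noblet and Ackemann showed that it also locks a broad-area vertical-cavity surface-emitting laser (VCSEL) in a self-imaging cavity \cite{noblet12}. The VCSEL compensates the red-shift of its resonance by emitting tilted waves. The tilt also changes the Bragg condition, however, and they obtained the emission wavelength
\begin{equation}\label{eq:NA}
\lambda=\lambda_{\rm g}-\frac{\eta}{1-\eta}(\lambda_{\rm c}-\lambda_{\rm g}),
\qquad \eta\propto M^{-2}.
\end{equation}
Here $\lambda_{\rm c}$ and $\lambda_{\rm g}$ are the on-axis resonances of VCSEL and VBG, and $M$ is the magnification of the telescope. For $M=6.25$ and a change of $\lambda_{\rm c}$ by 0.735~nm this gives 0.10~nm (the measured shift was about 0.02~nm). They reduced the shift with a longer cavity, but perfect locking requires $M\to\infty$.

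Later studies of this system addressed solitons and vector vortex beams and kept the same telescope \cite{jimenez16,jimenez17}. Placing the VBG in the collimated beam makes the Bragg condition depend on the point of emission instead of the tilt, and inverts the image. Spatial filters in a feedback loop are a known tool to select and stabilize transverse structures \cite{bleich97,mandre03}. Closest to the scheme below, Schulz-Ruhtenberg \emph{et al.} combined Fourier filtering with frequency-selective feedback to shape the patterns of a VCSEL \cite{schulz09}. Fixing the tilt does not fix the wavelength, though, which then follows the thermal shift \cite{marconi15}. We know of no scheme which removes the shift~(\ref{eq:NA}) in a self-imaging cavity of finite magnification.

The present paper gives such a scheme. If the two transverse axes are magnified differently, the tilt in the VCSEL can change while the angle of incidence on the VBG stays constant. We prove that the resulting locking is exact for plane waves, the setting of Eq.~(\ref{eq:NA}), even when delay, phase-amplitude coupling and gain saturation are included. We then treat its range, its stability and deviations from the ideal geometry. All results are analytical.

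\section{Setup and model}

The cavity of Ref.~\cite{noblet12} consists of a collimator of focal length $f_1$, a second lens of focal length $f_2$ and the VBG, at successive distances $D_1=f_1$, $D_2=f_1+f_2$ and $D_3=f_2$. We add cylindrical lenses, so that the magnifications are $M_x=f_2/f_1$ and $M_y=M_x/m$ with $m>1$. We also add a mask in the back focal plane of the collimator.

A plane wave $e^{i\q\cdot\rr-i\omega t}$ is resonant with the VCSEL at $\omega=\wc+s(\q)$ and with the VBG at $\omega=\wg+p(\q)$. In terms of frequency, the paraxial dispersion relations of Ref.~\cite{noblet12} become
\begin{equation}\label{eq:sp}
s=\beta(q_x^2+q_y^2),\qquad p=\beta(\eta_xq_x^2+\eta_yq_y^2),
\end{equation}
with $\beta=c^2/(2n_0n_{\rm gr}\wg)$ and $\eta_{x,y}=n_0n_{\rm gr}/(nM_{x,y})^2$. The phase and group indices of the VCSEL are $n_0$ and $n_{\rm gr}$, and $n$ is the index of the grating.

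The wave crosses the mask at $\pm f_1\q/k$, where $k=2\pi/\lambda$. The mask is a graded elliptical ring: its double-pass amplitude transmittance $T(p)\geq0$ is constant on the ellipses $p={\rm const}$ and peaks on one of them. A round trip therefore multiplies the wave by
\begin{equation}\label{eq:F}
F(\omega,p)=T(p)\,\rho(\omega-\wg-p)\,e^{i\omega\tau_0+i\zeta p}.
\end{equation}
Here $\rho$ is the complex reflectivity of the VBG and $\tau_0$ is the transit time. The constant $\zeta$ describes a displacement of the VBG along the axis, which adds a phase quadratic in the angle of incidence.

We need only two properties of $F$.

(A) It is continuous for $\im\omega\geq0$, $p\geq0$, is analytic in $\omega$ for $\im\omega>0$, and tends to zero for $|\omega|+p\to\infty$. This expresses causality and finite bandwidth.

(B) For real $\omega$, $\re F$ attains its maximum $R>0$ at a single point $(\omega_0,p_0)$ with $p_0>0$. We write $F_0=F(\omega_0,p_0)$.

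For example, let $|\rho|$ and $T$ each have one highest peak, normalized to one. A sub-wavelength displacement of the VBG makes $F$ real and positive there. Then (B) holds with $F_0=1$ and $\omega_0=\wg+p_0$. We call this the tuned cavity.

The field $E$ and the carrier density $N$ obey the usual rate equations for a VCSEL with filtered feedback \cite{lang80,scroggie09,jimenez16},
\begin{align}
\partial_tE&=[\gamma(1-i\alpha)(N-1)-i\wc+i\beta\nabla^2]E+\sigma\hat FE,\label{eq:E}\\
\partial_tN&=\gamma_N(J-N-N|E|^2)+D\nabla^2N.\label{eq:N}
\end{align}
The operator $\hat F$ multiplies each plane wave by $F$. The decay rates are $\gamma$ and $\gamma_N$, the feedback rate is $\sigma<\gamma/R$, $\alpha\geq0$ is the linewidth enhancement factor, and $D\geq0$ describes diffusion. The pump $J$ equals one at the threshold of the free-running laser. Heating enters through $\wc$, and the VBG is kept at constant temperature. The model is scalar, and it takes gain and mirror losses to be independent of $\omega$ and $\q$. The aperture is infinite until Sect.~\ref{sec:dev}.

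\section{Theoretical results}

\subsection{Design of the self-imaging cavity}

Any ratio $m>1$ can be obtained without moving the existing elements. Put $d=m^{-1/2}$ and insert two thin cylindrical lenses, acting along $y$, with focal length
\begin{equation}\label{eq:fc}
f_{\rm c}=f_2\,d\,\frac{1-d^2}{1+d^2}.
\end{equation}
One stands at the distance $df_2$ behind the mask, the other at the same distance in front of the VBG.

To verify this, measure lengths in units of $f_2$ and put $b=(1-d)/(1+d)$. Consider in turn the distance $d$, the cylindrical lens, the distance $1-d$ and half the power of the second lens. The product of their ray matrices is
\begin{equation}
\begin{pmatrix}-b/d& bd\\ -1/(2bd)&-d/(2b)\end{pmatrix}.
\end{equation}
The remaining path to the VBG is the mirror image, so its matrix has the diagonal elements exchanged. The product of the two matrices is
\begin{equation}
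\begin{pmatrix}0&-1/m\\ m&0\end{pmatrix}.
\end{equation}
This is a Fourier transformer with focal length $-f_2/m$. Hence the one-way matrix from VCSEL to VBG is diagonal for both axes, with magnifications of modulus $M_x$ and $M_x/m$. The round-trip matrix is the identity.

\subsection{Feedback with a spherical telescope}

We first check that the model contains Eq.~(\ref{eq:NA}). For a plane wave of real frequency and a constant $N$, the real and imaginary parts of Eq.~(\ref{eq:E}) give
\begin{align}
N&=1-(\sigma/\gamma)\,\re F,\label{eq:gain}\\
s&=\omega-\wc+\sigma(\im F+\alpha\,\re F).\label{eq:phase}
\end{align}
Without the cylindrical lenses $p=\eta s$. If $\nu_{\rm B}=\omega-\wg-p$ is the detuning from the Bragg peak, Eq.~(\ref{eq:phase}) becomes
\begin{multline}
(1-\eta)(\omega-\wg)=\eta(\wg-\wc)\\
+\nu_{\rm B}+\eta\sigma(\im F+\alpha\,\re F).
\end{multline}
The first line is Eq.~(\ref{eq:NA}). The second line is bounded as long as the wave stays within the reflection band, so the shift accumulates with detuning whatever mask is used.

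\subsection{Feedback with an anamorphic telescope}\label{sec:main}

For $m>1$ we define
\begin{gather}
\Delta=\omega_0-\wc+\sigma(\im F_0+\alpha R),\label{eq:Delta}\\
s_-=p_0/\eta_y,\qquad s_+=p_0/\eta_x=m^2s_- .
\end{gather}
Up to a constant, $\Delta$ is the thermal red-shift of the VCSEL. The following three statements are proved in Sect.~\ref{sec:interp}.

\emph{(i) Exact locking.} For every $\Delta$ in $[s_-,s_+]$ the threshold and the frequency at threshold are
\begin{equation}\label{eq:lock}
\Jth=1-\sigma R/\gamma,\qquad \omega=\omega_0 .
\end{equation}
Neither depends on $\wc$. The waves which reach threshold are precisely those with
\begin{equation}\label{eq:spots}
\beta q_x^2=s_+\frac{\Delta-s_-}{s_+-s_-},\qquad
\beta q_y^2=s_-\frac{s_+-\Delta}{s_+-s_-}.
\end{equation}
For every $J>\Jth$, each of them gives an exact solution of Eqs.~(\ref{eq:E}) and (\ref{eq:N}) with the same frequency $\omega_0$ and the intensity $I=J/\Jth-1$. All other plane-wave solutions have lower intensity.

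\emph{(ii) Optimal range.} Consider any reciprocal paraxial self-imaging cavity closed by one plane VBG normal to the axis, with any Fourier mask. Let $m\geq1$ be the ratio of its principal magnifications. If two plane waves have the same frequency and both lie on the Bragg peak, their values of $s$ differ at most by the factor $m^2$. The range in (i) attains this limit. For a spherical telescope the range shrinks to a point.

\emph{(iii) Stability.} We call a wave stable if no Fourier component of a small perturbation grows exponentially. For $\alpha=0$ the locked waves are stable at every $J>\Jth$. For $\alpha>0$ we take the tuned cavity with a symmetric grating line and choose $\zeta$ to cancel the phase linear in $p$. More precisely, we assume that near the peak $F$ is analytic in $\nu=\omega-\omega_0$ and smooth in $\xi=p-p_0$, with
\begin{equation}\label{eq:expand}
\ln F=i\tau\nu-\frac{(\nu-\xi)^2}{2\Gamma^2}-\frac{\xi^2}{2w^2}+\ldots
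\end{equation}
The dots denote terms of third order, $\tau>0$ is the group delay, and $\Gamma$ and $w$ are the widths of grating and mask. The locked waves are then stable in an interval $\Jth<J<J_1$ if $s_-<\Delta<s_+$ and
\begin{multline}\label{eq:stab}
\alpha\left[\frac{w^2}{p_0^2}\frac{s_+s_-\Delta}{\sigma}
+\sigma\Big(1+\frac{1}{\sigma\tau}\Big)^{2}(s_++s_--\Delta)\right]\\
<2(\Delta-s_-)(s_+-\Delta).
\end{multline}

The length $s_+-s_-$ of the locking range is proportional to $p_0$. Within the paraxial approximation it can thus be chosen freely through the size of the mask, at any $M_x$ and for any bandwidth of the VBG.

As an example we take the values of Ref.~\cite{noblet12}, $f_1=8$~mm, $f_2=50$~mm and $\eta_x=0.12$, and quote frequency differences as wavelength differences at 981~nm. The ratio $m=4$ requires $f_{\rm c}=15$~mm and $df_2=25$~mm. For $n=1.5$, a ring with semi-axes of 1.05~mm and 0.26~mm gives $p_0=0.096$~nm, $s_-=0.05$~nm and $s_+=0.80$~nm. The shift is then zero over 0.75~nm of detuning, for which Eq.~(\ref{eq:NA}) gives 0.10~nm. Neither magnification exceeds the original 6.25. For the illustrative values $\alpha=5$, $\sigma=0.03$~nm (59~ns$^{-1}$), $\tau=0.81$~ns and $w=0.2p_0$, condition (\ref{eq:stab}) holds for $\Delta$ between 0.18~nm and 0.62~nm.

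\section{Interpretation and proofs}\label{sec:interp}

The mechanism is best seen in the far field. At a fixed frequency the VCSEL is resonant on a circle, which expands with heating. With a spherical telescope the VBG is also resonant on a circle. Concentric circles meet only if they coincide, and this forces the frequency to move. With an anamorphic telescope the VBG is resonant on an ellipse, which meets every circle whose radius lies between its semi-axes. Heating now moves the four intersection points along the ellipse. The mask is needed to favor one ellipse, and hence one frequency, over the others.

To prove (i), note that by (A) the function $\re F(\cdot,p)$ is bounded and harmonic in the upper half-plane. It is therefore the Poisson integral of its boundary values, and (B) gives
\begin{equation}\label{eq:max}
\re F(\omega,p)\leq R\qquad(\im\omega\geq0),
\end{equation}
with equality only at $(\omega_0,p_0)$. Since $F$ is continuous and decays, $\re F\to R$ also implies $(\omega,p)\to(\omega_0,p_0)$.

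In the off state $N=J$. By Eq.~(\ref{eq:E}), a weak plane wave with $\im\omega\geq0$ must satisfy
\begin{equation}
\im\omega=\gamma(J-1)+\sigma\,\re F\leq\gamma(J-\Jth).
\end{equation}
There is no such wave for $J<\Jth$. At $J=\Jth$ it must have $\omega=\omega_0$ and $p=p_0$, and the remaining condition (\ref{eq:phase}) reads $s=\Delta$. The equations $p=p_0$ and $s=\Delta$ are linear in $q_x^2$ and $q_y^2$. Their solution is Eq.~(\ref{eq:spots}), which is non-negative exactly for $s_-\leq\Delta\leq s_+$.

At finite intensity Eqs.~(\ref{eq:gain}) and (\ref{eq:phase}) are unchanged, and Eq.~(\ref{eq:N}) gives $I=J/N-1$. By Eqs.~(\ref{eq:gain}) and (\ref{eq:max}), $N\geq\Jth$, with equality only for the locked waves. This proves (i).

The square-root law of Ref.~\cite{noblet12} is retained, since $|\q|=\sqrt{\Delta/\beta}$. The parabolic form of $s$ is not essential. For any continuous dispersion relation of the VCSEL, Eq.~(\ref{eq:lock}) holds for $\Delta$ between the extreme values of $s$ on the ellipse, by the intermediate value theorem.

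For (ii), let $S$ be the one-way $4\times4$ ray matrix and let $\Theta$ reverse the two ray angles. By reciprocity the return path has the matrix $\Theta S^{-1}\Theta$. Self-imaging means $\Theta S^{-1}\Theta S=1$, so that $S$ commutes with $\Theta$ and does not mix positions with angles. In its principal axes $p$ therefore has the form (\ref{eq:sp}). A wave on the Bragg peak has $p=\omega-\wg$, and $\eta_xs\leq p\leq\eta_ys$ confines $s$ to $[p/\eta_y,p/\eta_x]$. The ratio of the end points is $m^2$.

For (iii), we multiply a locked wave by
\begin{equation}
1+ue^{i\K\cdot\rr+\mu t}+v^*e^{-i\K\cdot\rr+\mu^*t}
\end{equation}
and put $N=\Jth+(N_1e^{i\K\cdot\rr+\mu t}+{\rm c.c.})$. Linearization gives
\begin{gather}
Z_+u=(1-i\alpha)\gamma N_1,\qquad Z_-v=(1+i\alpha)\gamma N_1,\nonumber\\
Y\gamma N_1=-(u+v),
\end{gather}
where $Z_+=Z(\mu,\K)$, $Z_-=Z(\mu^*,-\K)^*$ and
\begin{align}
Z(\mu,\K)&=\mu+i[s(\q+\K)-\Delta]\nonumber\\
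&\quad+\sigma[F_0-F(\omega_0+i\mu,p(\q+\K))],\\
Y&=\frac{\mu+\gamma_N(1+I)+DK^2}{\gamma\gamma_N\Jth I}.
\end{align}
Suppose that $\re\mu>0$. Then $\re Y>0$, and $\re Z_\pm\geq\re\mu>0$ by Eq.~(\ref{eq:max}). A non-trivial solution thus has $N_1\neq0$ and satisfies
\begin{equation}\label{eq:char}
Y+\frac{1-i\alpha}{Z_+}+\frac{1+i\alpha}{Z_-}=0.
\end{equation}
For $\alpha=0$ all three terms have positive real part, which is impossible. This is a transverse counterpart of the known stability of the maximum-gain mode in a single-mode laser \cite{levine95}.

For $\alpha>0$, suppose that roots with $\re\mu>0$ exist along a sequence $I\to0$. We pass to subsequences where necessary. Since $|Y|\to\infty$, one of $Z_\pm$ tends to zero. By the symmetry $(\mu,\K)\to(\mu^*,-\K)$ we may assume that it is $Z_+$. Its real part shows that $\re F\to R$, so that $\mu\to0$ and $p(\q+\K)\to p_0$. Its imaginary part then shows that $s(\q+\K)\to\Delta$. Hence $\q+\K$ tends to one of the four points (\ref{eq:spots}), say $\q'$. Since $\mu\to0$, we also have $\arg Y\to0$.

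Let first $\q'\neq\q$. Then $\q-\K\to2\q-\q'$, and $p(2\q-\q')>p_0$ because $p$ is strictly convex. Thus $\re Z_-$ has a positive limit. Equation~(\ref{eq:char}) now gives $Z_+=-(1-i\alpha)|Y|^{-1}[1+o(1)]$, which contradicts $\re Z_+>0$.

There remains the case $\K\to0$. With $C=1+\sigma\tau$, Eq.~(\ref{eq:expand}) gives to second order
\begin{gather}
Z=C\mu+i(\K\cdot\nabla s+\beta K^2)+\sigma Q(i\mu,\K\cdot\nabla p),\\
Q(\nu,\xi)=\frac{\tau^2\nu^2}{2}+\frac{(\nu-\xi)^2}{2\Gamma^2}+\frac{\xi^2}{2w^2},
\end{gather}
where the gradients are taken at $\q$. By the implicit function theorem, $Z$ has a simple zero at $\mu=-i\nu_K-g-ih+O(K^3)$, with $\nu_K=\K\cdot\nabla s/C$ and
\begin{equation}
g=\frac{\sigma}{C}\,Q(\nu_K,\K\cdot\nabla p),\qquad h=\frac{\beta K^2}{C}.
\end{equation}

We claim that Eq.~(\ref{eq:stab}) implies $\alpha h<g$ for all $\K\neq0$, a condition of the Benjamin--Feir--Newell type \cite{aranson02}. Indeed,
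\begin{equation}
Cg\geq A(\K\cdot\nabla s)^2+B(\K\cdot\nabla p)^2
\end{equation}
with $A=\sigma\tau^2/(2C^2)$ and $B=\sigma/(2w^2)$. The smaller eigenvalue of this quadratic form is at least its determinant divided by its trace. It therefore suffices that
\begin{equation}\label{eq:dettr}
\alpha\beta\left(\frac{|\nabla s|^2}{B}+\frac{|\nabla p|^2}{A}\right)<(\nabla s\times\nabla p)^2 .
\end{equation}
From Eqs.~(\ref{eq:sp}) and (\ref{eq:spots}) we find
\begin{align}
|\nabla s|^2&=4\beta\Delta,\nonumber\\
|\nabla p|^2&=\frac{4\beta p_0^2}{s_+s_-}(s_++s_--\Delta),\\
(\nabla s\times\nabla p)^2&=\frac{16\beta^2p_0^2}{s_+s_-}(\Delta-s_-)(s_+-\Delta),\nonumber
\end{align}
and these turn Eq.~(\ref{eq:dettr}) into Eq.~(\ref{eq:stab}). Hence $g$ is positive definite, and $\alpha h\leq(1-\delta)g$ for some $\delta>0$.

Now put $X=\mu+i\nu_K+g$, so that $\re X>g$. The remainder $O(K^3)$ is then small compared with $|X\pm ih|$, and $Z_\pm=C(X\pm ih)[1+o(1)]$. Since $h/X$ is bounded, multiplication of Eq.~(\ref{eq:char}) by $C(X^2+h^2)/X$ yields
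\begin{equation}
CY\Big(X+\frac{h^2}{X}\Big)+2\Big(1-\frac{\alpha h}{X}\Big)=o(1).
\end{equation}
The second term is bounded and has a real part of at least $2\delta$. The first term must therefore be bounded too. Since $\re(X+h^2/X)>0$ and $\arg Y\to0$, its real part is non-negative in the limit. This contradiction completes the proof of (iii).

\section{Effects of misalignment and finite aperture}\label{sec:dev}

An error in $D_3$ changes only $\zeta$ and $\tau_0$ in Eq.~(\ref{eq:F}). This may shift $\omega_0$ and $p_0$ by constants, but as long as the maximum in (B) remains unique the locking is still exact.

Errors in $D_2$ and the boundary of the aperture couple different plane waves, so that a different argument is needed. We take the tuned cavity as the reference and assume that the mask, the cylindrical lenses and the second lens are mounted as one unit. Errors in $D_1$ and $D_2$ and aberrations of the collimator then lie between the VCSEL and the mask. They replace $\hat F$ by $\hat S_2\hat F\hat S_1$, where $\hat S_{1,2}$ are passive and hence have norm at most one. We also admit an aperture of any shape, with $E=0$ on its boundary, and a variation $V(\rr)$ of the cavity resonance.

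Consider any monochromatic lasing state, with its profile $U(\rr)$ normalized to $\int|U|^2=1$. Its feedback coefficient $\phi=\int U^*\hat S_2\hat F\hat S_1U$ obeys
\begin{equation}
|\phi|\leq\Phi(\omega)\equiv\max_p|F(\omega,p)|\leq1.
\end{equation}
We multiply Eq.~(\ref{eq:E}) by $U^*$, integrate and separate real and imaginary parts:
\begin{align}
\gamma(1-\langle N\rangle)&=\sigma\,\re\phi,\label{eq:re}\\
\beta\langle q^2\rangle&=\omega-\wc-\langle V\rangle+\sigma(\im\phi+\alpha\,\re\phi).\label{eq:im}
\end{align}
Here $N$ and $V$ are averaged with the weight $|U|^2$, and $\langle q^2\rangle=\int|\nabla U|^2$. If no carriers enter through the boundary, the maximum principle for Eq.~(\ref{eq:N}) gives $N\leq J$. Equation~(\ref{eq:re}) therefore implies
\begin{equation}\label{eq:window}
\Phi(\omega)\geq1-\epsilon,\qquad \epsilon=\gamma(J-\Jth)/\sigma,
\end{equation}
where $\Jth=1-\sigma/\gamma$ is the ideal threshold. Below the free-running threshold $\epsilon<1$, and this confines $\omega$ to a bounded window. For small $\epsilon$, maximizing the real part of Eq.~(\ref{eq:expand}) over $\xi$ gives
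\begin{equation}\label{eq:window2}
|\omega-\omega_0|\leq\sqrt{2\epsilon(\Gamma^2+w^2)}\,[1+o(1)].
\end{equation}
The window depends neither on $\wc$ nor on the three distances, the aperture or the disorder. These imperfections do raise the value of $\epsilon$ at which lasing starts. Without a mask, $\Phi=1$ for all $\omega\geq\wg$, and the argument gives no window.

The last term of Eq.~(\ref{eq:im}) is at most $\sigma\sqrt{1+\alpha^2}$ in modulus. Misalignment therefore adds only a bounded offset under the square root which relates the rms wavenumber to the detuning. It cannot change the asymptotic exponent $1/2$, which is consistent with the robustness reported in Ref.~\cite{noblet12}.

Finally, we consider the discrete modes of an aligned device. A square aperture of side $W$ suits the scheme, because its modes $\sin(j\pi x/W)\sin(l\pi y/W)$ consist of four plane waves with equal $s$ and $p$. We neglect the diffraction of the returning light at the edges. This is an additional approximation, intended for $W$ large compared with the resolution of the filtered image. Each mode then obeys Eqs.~(\ref{eq:gain}) and (\ref{eq:phase}) at its threshold, and the latter reads
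\begin{equation}
s-\Delta=\nu+\sigma[\im F-\alpha(1-\re F)].
\end{equation}
Some mode lies within $\sqrt2\pi/W$ of a point (\ref{eq:spots}), so that its $s-\Delta$ and $\xi$ are $O(1/W)$. At $\nu=\xi=0$ the right-hand side vanishes and has the slope $C>0$ in $\nu$. Hence this mode has a solution with $\nu=O(1/W)$, for which Eq.~(\ref{eq:expand}) gives $\re F=1-O(W^{-2})$. The mode with the lowest threshold has at least this value of $\re F$, and thus of $\Phi$. As in Eq.~(\ref{eq:window2}), its frequency obeys
\begin{equation}
\omega-\omega_0=O(1/W),
\end{equation}
uniformly over the locking range. In the example of Sect.~\ref{sec:main} with $W=200~\mu$m, one step in $j$ changes $s$ by up to 0.03~nm. The discreteness is not negligible at this size, so the scheme favors large devices. A circular boundary mixes the directions of $\q$, and for it we have only the bounds which follow from Eqs.~(\ref{eq:re}) and (\ref{eq:im}).

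\section{Conclusion}

We have shown that the residual wavelength shift of a VCSEL with self-imaging VBG feedback can be removed at finite magnification by giving up the rotational symmetry of the cavity. An anamorphic telescope and a ring mask make the threshold frequency exactly independent of the thermal detuning. The grating and the cavity length are unchanged, and in the tuned cavity the locked waves receive the peak reflectivity. The range $s_+/s_-=m^2$ is the largest one compatible with the Bragg condition. In place of a ring, the far field at threshold consists of up to four spots, which move along a fixed ellipse as the device is heated.

The exact statements concern the homogeneous scalar model and have not been tested experimentally. For $\alpha>0$ we proved stability only near threshold. Further above it other states may coexist with the locked waves, so that hysteresis is possible within the window (\ref{eq:window}). A test would need a large square VCSEL, two cylindrical lenses and a mask in the setup of Ref.~\cite{noblet12}.

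\end{document}
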